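\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\axbc}{1\mbox{-}23}
\newcommand{\axcb}{1\mbox{-}32}
\newcommand{\bxac}{2\mbox{-}13}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Any number of occurrences of a pattern of type $(1,2)$ or $(2,1)$]
{Permutations with any prescribed number of occurrences of a pattern
of type $(1,2)$ or $(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Up to equidistribution, $\axbc$ and $\axcb$ are the only patterns of
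  type $(1,2)$ or $(2,1)$ whose avoiders are counted by the Bell numbers
  $B_n$. Claesson and Mansour counted the permutations with one
  occurrence of such a pattern and gave functional equations for two
  occurrences.

  For each of the two patterns we find an explicit functional equation
  for the whole distribution. It yields a recursion and a generating
  function for the number of permutations with exactly $r$ occurrences,
  for every $r$. We then determine these numbers asymptotically,
  uniformly for $r=O(n/\log n)$. For fixed $r$ both are asymptotic to
  $B_n(n/\log n)^r/r!$, and the two patterns begin to differ when $r$
  has order $n/\log^2n$. We also show that for no $r$ does either
  ordinary generating function satisfy an algebraic differential
  equation.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $\sym_n$ for the set of permutations
$\pi=\pi_1\pi_2\cdots\pi_n$ of $\{1,\ldots,n\}$. For $abc\in\sym_3$, an
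occurrence in $\pi$ of the pattern $a\mbox{-}bc$ is a subword
$\pi_i\pi_j\pi_{j+1}$, $i<j$, whose letters are in the same relative
order as $abc$. Such a pattern has type $(1,2)$. The patterns
$ab\mbox{-}c$, of type $(2,1)$, are defined analogously. These are among
the generalized, or vincular, patterns of Babson and
Steingr\'{\i}msson \cite{BaSt00}. Let $(\sigma)\pi$ be the number of
occurrences of $\sigma$ in $\pi$, and let $s_\sigma^r(n)$ count the
$\pi\in\sym_n$ with $(\sigma)\pi=r$.

Claesson \cite{Cl01} showed that these twelve patterns have three
different distributions, represented by $\axbc$, $\axcb$ and $\bxac$. As
in \cite{ClMa02} we speak of Class 1, 2 and 3. He also showed that
$s^0_\sigma(n)$ is the Bell number $B_n$ for Class 1 and 2, and the
Catalan number for Class~3.

Class 3 is by now well understood. Claesson and Mansour \cite{ClMa02}
gave a continued fraction for the distribution and formulas for
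$r\le3$. Parviainen \cite{Pa06} reached $r\le 8$, and Corteel,
Josuat-Verg\`es, Prellberg and Rubey \cite{CJPR09} found a closed formula
for the distribution.

Much less is known about the other two classes. Put
$u_r(n)=s^r_{\axbc}(n)$ and $v_r(n)=s^r_{\axcb}(n)$, and let $U_r(x)$ and
$V_r(x)$ be the ordinary generating functions of these sequences.

\begin{theorem}[Claesson and Mansour \cite{ClMa02}]\label{CM}
  We have $u_1(0)=u_1(1)=v_1(0)=0$ and, for $n\ge0$,
  \begin{align*}
    u_1(n+2)&=2u_1(n+1)+\sum_{k=0}^{n-1}\binom nk
      \bigl[u_1(k+1)+B_{k+1}\bigr],\\
    v_1(n+1)&=v_1(n)+\sum_{k=1}^{n-1}
      \left[\binom nk v_1(k)+\binom{n-1}{k-1}B_k\right].
  \end{align*}
\end{theorem}

The same paper gives series for $U_1$ and $V_1$, treats $r=2$ by a
separate computation, and raises the problem of finding a recursion for
general $r$. It proposes to do so one value of $r$ at a time, by refining
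the count according to the first letter. Firro and Mansour \cite{FiMa06}
used refined recursions to count permutations with at most one occurrence
of a three-letter pattern. Mansour, Shattuck and Wang \cite{MaShWa13} used
them to obtain recursions for the distributions of patterns of type
$(2,1)$ in flattened permutations. Hofer \cite{Ho18} proved a central
limit theorem for vincular patterns, which here concerns $r$ near
$n^2/12$. We are not aware of an earlier solution for general $r$, or of
an asymptotic formula for $u_r(n)$ or $v_r(n)$ for general $r$. For some
classical patterns, Waite \cite{Wa26} recently showed that
$s^r_\sigma(n)/s^0_\sigma(n)$ has order $n^r$ when $r$ is fixed.

As for the nature of the generating functions, Klazar \cite{Kl03} proved
that $U_0=V_0$ is \emph{differentially transcendental}: it satisfies no
algebraic differential equation over $\CC(x)$. See \cite{BoDiRa21} for
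related sequences. We shall extend this to all $r$ with the help of the
following result.

\begin{theorem}[Adamczewski, Dreyfus and Hardouin \cite{AdDrHa21}]\label{ADH}
  Let $h\in\CC\setminus\{0\}$ and $m\ge1$. If $f\in\CC((t^{-1}))$
  satisfies $f(t+mh)+\sum_{j=0}^{m-1}p_j(t)f(t+jh)=0$ with
  $p_j\in\CC(t)$, then $f$ is rational or differentially transcendental.
\end{theorem}

Section~\ref{exact} contains the functional equations for the
distributions of Class 1 and~2 (Theorems~\ref{thmU} and \ref{thmV}) and
the resulting recursions for all $r$ (Corollary~\ref{rec}). In
Section~\ref{asym} we use these equations to prove an asymptotic formula
that is uniform for $r=O(n/\log n)$ (Theorem~\ref{main}). We then compare
the two classes and prove differential transcendence.

\section{Counting $r$ occurrences of a pattern of Class 1 or 2}\label{exact}

Define
$$
a_n=\sum_{\pi\in\sym_n}q^{(\axbc)\pi},\quad
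b_n=\sum_{\pi\in\sym_n}q^{(\axcb)\pi},\quad
U(x)=\sum_{n\ge0}a_nx^n,\quad V(x)=\sum_{n\ge0}b_nx^n,
$$
so that $U=\sum_rU_rq^r$ and $V=\sum_rV_rq^r$. In this section all
identities are in $\ZZ[[x,q]]$. Throughout the paper
$$
y=\frac{x}{1-x},\qquad (z;q)_k=\prod_{j=0}^{k-1}(1-q^jz),\qquad
P_k(z)=\prod_{j=0}^{k-1}(1-z+q^jz).
$$
Comparing factors gives
\begin{equation}\label{P}
  P_{k+1}(x)=(1-x)^k(-qy;q)_k,\qquad P_{k+1}(-y)=\frac{(qx;q)_k}{(1-x)^k}.
\end{equation}

For $0\le k\le n$, let $a_{n,k}$ and $b_{n,k}$ be the contributions to
$a_{n+1}$ and $b_{n+1}$ of the permutations that end with $k+1$, and put
$d_n=a_{n,n}$. Up to symmetry, the next lemma consists of the refined
recursions of \cite{ClMa02}.

\begin{lemma}\label{last}
  We have $a_{0,0}=b_{0,0}=1$ and, for $n\ge1$ and $0\le k\le n$,
  $$
  a_{n,k}=\sum_{j=0}^{k-1}q^ja_{n-1,j}+\sum_{j=k}^{n-1}a_{n-1,j},\qquad
  b_{n,k}=\sum_{j=0}^{k-1}b_{n-1,j}+q^k\sum_{j=k}^{n-1}b_{n-1,j}.
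  $$
\end{lemma}

\begin{proof}
  Delete the last letter $k+1$ of $\pi\in\sym_{n+1}$ and lower the larger
  letters by one. This is a bijection onto $\sym_n$. Suppose that the
  image ends with $j+1$. If $j<k$, then $\pi$ ends with an ascent, and we
  have removed $j$ occurrences of $\axbc$ and none of $\axcb$. If
  $j\ge k$, then $\pi$ ends with a descent, and we have removed $k$
  occurrences of $\axcb$ and none of $\axbc$.
\end{proof}

The generating function of the Bell numbers satisfies
$U_0(x)=yU_0(y)+1$. The following two theorems show that this equation
keeps its shape when all occurrences are recorded. Their inhomogeneous
terms involve $d_n$ and $b_n$, but only multiplied by $q^{n+1}$. Hence
only permutations of length at most $r$ affect the coefficient of $q^r$
in these terms.

\begin{theorem}\label{thmU}
  The distribution of $\axbc$ satisfies
  $$U(x)=yE_1(x)U(y)+G_1(x),$$
  where
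  \begin{gather*}
    E_1(x)=\frac{\sum_{k\ge0}q^kP_k(y)}{(-qy;q)_\infty},\qquad
    G_1(x)=\frac{1+\sum_{n\ge0}d_ny^ng_n(y)}{(-qy;q)_\infty},\\
    g_n(z)=(-q^{n+1}z;q)_\infty-1-z\sum_{k>n}q^k\frac{P_k(z)}{P_{n+1}(z)}.
  \end{gather*}
\end{theorem}

\begin{proof}
  We first take differences in Lemma~\ref{last}, as is done in
  \cite{MaShWa13} for flattened permutations. We have $a_{n,0}=a_n$ and
  $a_{n,k+1}=a_{n,k}-(1-q^k)a_{n-1,k}$ for $k<n$. Thus the series
  $A_k=\sum_{n\ge k}a_{n,k}x^n$ satisfy $A_0=U(x)$ and
  $$A_{k+1}=(1-x+q^kx)A_k-d_kx^k.$$
  Divide by $P_{k+1}(x)$ and telescope. Since $x^k$ divides $A_k$, we get
  \begin{equation}\label{Ak}
    A_k=P_k(x)\sum_{n\ge k}\frac{d_nx^n}{P_{n+1}(x)}.
  \end{equation}
  By \eqref{P}, the case $k=0$ can be written
  \begin{equation}\label{Ud}
    (-qy;q)_\infty U(x)=\sum_{n\ge0}d_ny^n(-q^{n+1}y;q)_\infty.
  \end{equation}
  Lemma~\ref{last} also gives $d_{n+1}=\sum_{k\le n}q^ka_{n,k}$, that is,
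  $\sum_nd_nx^n=1+x\sum_kq^kA_k$. By \eqref{Ak},
  $$
  \sum_{n\ge0}d_nx^n=1+xU(x)\sum_{k\ge0}q^kP_k(x)
  -x\sum_{n\ge0}d_nx^n\sum_{k>n}q^k\frac{P_k(x)}{P_{n+1}(x)}.
  $$
  Replace $x$ by $y$ here, add the result to \eqref{Ud}, and solve for
  $U(x)$.
\end{proof}

\begin{theorem}\label{thmV}
  The distribution of $\axcb$ satisfies
  $$V(x)=yE_2(x)V(y)+G_2(x),$$
  where
  \begin{gather*}
    E_2(x)=\sum_{k\ge0}q^k(1-x)^k(q^{k+1}x;q)_\infty,\qquad
    G_2(x)=(qx;q)_\infty+\sum_{n\ge0}b_nx^nh_n(x),\\
    h_n(z)=1-(q^{n+1}z;q)_\infty
      -z\sum_{k>n}q^k(1-z)^{k-n-1}(q^{k+1}z;q)_\infty.
  \end{gather*}
\end{theorem}

\begin{proof}
  Let $t_{n,k}=\sum_{j=k}^{n-1}b_{n-1,j}$, which is $0$ for $n\le k$, and
  let $T_k=\sum_nt_{n,k}x^n$. Then $T_0=V(x)-1$. For $n\ge k$,
  Lemma~\ref{last} says that
  $t_{n+1,k}-t_{n+1,k+1}=b_n-(1-q^k)t_{n,k}$. Therefore
  $$(1+x-q^kx)T_k-T_{k+1}=x\sum_{n\ge k}b_nx^n.$$
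  Put $Q_k=1/P_k(-x)$. Multiplying by $Q_{k+1}$ and summing over $k$
  gives
  $$V(x)-1=\sum_{n\ge0}b_nx^n\sum_{k=0}^nxQ_{k+1}.$$
  Since $xQ_{k+1}=Q_k-Q_{k+1}+q^kxQ_{k+1}$, this is equivalent to
  $$\sum_{n\ge0}b_nx^nQ_{n+1}=1+x\sum_{n\ge0}b_nx^n\sum_{k=0}^nq^kQ_{k+1}.$$
  Now replace $x$ by $y$, multiply by $(qx;q)_\infty$, and use \eqref{P}:
  $$
  \sum_{n\ge0}b_nx^n(q^{n+1}x;q)_\infty=(qx;q)_\infty+
  y\sum_{n\ge0}b_ny^n\sum_{k=0}^nq^k(1-x)^k(q^{k+1}x;q)_\infty.
  $$
  Writing the inner sum as $E_2(x)$ minus the terms with $k>n$ proves the
  theorem.
\end{proof}

Let us extract the coefficient of $q^r$. The ring $\ZZ[[q,qz]]$ consists
of the series in which, for each $r$, the coefficient of $q^r$ is a
polynomial in $z$ of degree at most $r$. By inspection, $g_n(z)$ and
$h_n(z)$ are divisible by $q^{n+1}$, and $z^ng_n(z)$ and $z^nh_n(z)$
belong to this ring. So there are integers $\alpha_{s,j}$, $\beta_{s,j}$,
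$\gamma_{s,j}$, $0\le j\le s$, with
$$
E_1(x)=\sum\alpha_{s,j}q^sy^j,\qquad
E_2(x)=\sum\beta_{s,j}q^sx^j,\qquad
G_1(x)=\sum\gamma_{s,j}q^sy^j,
$$
and $[q^r]G_2$ is a polynomial in $x$ of degree at most $r$.
Table~\ref{tb} lists the first values.

\begin{table}[ht]
  $$
  \begin{array}{rllll}
    r & [q^r]E_1 & [q^r]G_1 & [q^r]E_2 & [q^r]G_2\\ \hline
    0 & 1 & 1 & 1 & 1\\
    1 & 1-y & -y & 1-2x & -x\\
    2 & 1-3y+y^2 & -y+2y^2 & 1-3x+x^2 & -x+x^2\\
    3 & 1-4y+4y^2-y^3 & -y+3y^2-2y^3 & 1-5x+5x^2-x^3 & -x+3x^2\\ \hline
  \end{array}
  $$
  \caption{The coefficients in Theorems~\ref{thmU} and \ref{thmV}.}
  \label{tb}
\end{table}

\begin{corollary}\label{rec}
  Let $r\ge0$. For $n\ge0$ we have
  $$
  u_r(n+1)=\sum_{0\le j\le s\le r}\alpha_{s,j}
  \sum_{k\ge0}\binom{n}{k+j}u_{r-s}(k)
  +\sum_{j=1}^r\gamma_{r,j}\binom{n}{j-1},
  $$
  and for $n\ge r$ we have
  $$
  v_r(n+1)=\sum_{0\le j\le s\le r}\beta_{s,j}
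  \sum_{k\ge0}\binom{n-j}{k}v_{r-s}(k).
  $$
\end{corollary}

\begin{proof}
  Take the coefficient of $q^rx^{n+1}$ in Theorems~\ref{thmU} and
  \ref{thmV}, using $[x^{n+1}]y^{k+1}=\binom nk$.
\end{proof}

\begin{corollary}\label{ogf}
  For $\nu=1$ and $\nu=2$ respectively, $U_r(x)$ and $V_r(x)$ are the
  coefficients of $q^r$ in
  $$
  \sum_{k\ge0}\frac{x^k}{(1-x)(1-2x)\cdots(1-kx)}\,
  G_\nu\Bigl(\frac{x}{1-kx}\Bigr)
  \prod_{j=0}^{k-1}E_\nu\Bigl(\frac{x}{1-jx}\Bigr).
  $$
\end{corollary}

\begin{proof}
  Iterate the functional equation. The $k$th iterate of $x\mapsto y$ is
  $x/(1-kx)$, and the remainder after $k$ steps is divisible by $x^k$.
\end{proof}

\begin{example}
  For $r=2$, Theorem~\ref{thmV} gives the equation for $V_2$ in
  \cite{ClMa02}, while Theorem~\ref{thmU} gives
  $$U_2(x)=y\bigl(U_2(y)+(1-y)U_1(y)+(1-3y+y^2)U_0(y)\bigr)-y+2y^2.$$
  This corrects the equation for $U_2$ in the arXiv version of
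  \cite{ClMa02}, whose right-hand side begins with $2x^2$. For $r=3$ we
  get, for instance,
  \begin{multline*}
    V_3(x)=y\bigl(V_3(y)+(1-2x)V_2(y)+(1-3x+x^2)V_1(y)\\
    +(1-5x+5x^2-x^3)V_0(y)\bigr)-x+3x^2.
  \end{multline*}
  The coefficient of $x^6$ is $v_3(6)=10+32+43+13=98$, as tabulated in
  \cite{ClMa02}.
\end{example}

\section{Counting $r$ occurrences asymptotically}\label{asym}

For complex $q$ with $|q|<1$ define
$$
\lambda=\frac1{1-q},\qquad
\kappa_1(q)=-\frac{q+2q^2}{1-q^2},\qquad
\kappa_2(q)=-\frac{2q+q^2}{1-q^2}.
$$

\begin{theorem}\label{main}
  There are functions $c_1$ and $c_2$, holomorphic in the unit disc,
  positive on $[0,1)$, and equal to $1/e$ at $0$, with the following
  property. Given $n$ and $r$, define $R>0$, $N$ and $\rho$ by
  $$Re^R\Bigl(1+\frac{rR}{n}\Bigr)=n,\qquad N=\frac nR,\qquad
  \rho=\frac{r}{N+r}.$$
  Let $\sigma$ be a pattern of Class $\nu\in\{1,2\}$ and let $C>0$. Then,
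  as $n\to\infty$,
  $$
  s_\sigma^r(n)\sim c_\nu(\rho)\,e^{\kappa_\nu(\rho)R}\,
  \frac{n!\,e^{N-r}(N+r)^{r-1/2}}{\sqrt{2\pi}\;r!\,R^{n+1}}
  $$
  uniformly for $0\le r\le Cn/\log n$.
\end{theorem}

We shall turn the functional equations into integro-differential equations
for the exponential generating functions, estimate their solutions, and
apply the saddle point method in two variables. For $r=0$ the theorem is
the classical asymptotic formula for $B_n$; see \cite{MoWy55}.

For a series $S=\sum_nS_nx^n$ put $\wh S(x)=\sum_nS_nx^n/n!$. With
$(f*g)(x)=\int_0^xf(x-s)g(s)\,ds$, one checks on monomials that
\begin{equation}\label{borel}
  (\wh{xS})'=\wh S,\qquad \wh{xST}=\wh S*\wh T,\qquad
  \bigl(\wh{yS(y)}\bigr)'=e^x\wh S.
\end{equation}
We write $S\ll T$ if $|S_n|\le T_n$ for all $n$. We begin with a rough
bound.

\begin{lemma}\label{apriori}
  If $0\le q<1$, then $d_n\le a_n$ and
  $\wh U,\wh V\ll\exp(\lambda(e^x-1))$.
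\end{lemma}

\begin{proof}
  The numbers $e_n=n!\,[x^n]\exp(\lambda(e^x-1))$ satisfy $e_0=1$ and
  $e_{n+1}=\lambda\sum_k\binom nke_k$. So it is enough to prove the
  corresponding inequality for $a_n$ and for $b_n$.

  By Lemma~\ref{last} we have $a_{n,k}\le a_n$, whence $d_n\le a_n$ and
  $d_{n+1}\le\lambda a_n$. Since $1/P_{n+1}(x)\ll(1-x)^{-n}$,
  equation~\eqref{Ak} gives $U(x)\ll\sum_nd_ny^n\ll1+\lambda yU(y)$, as
  required. Lemma~\ref{last} also gives
  $b_{n,k}\le q^kb_n+\sum_{j<k}b_{n-1,j}$. Iterating and summing over
  $k$, we obtain
  \[
  b_{n+1}\le\sum_{m=0}^nb_{n-m}\sum_{0\le j_0<\cdots<j_m\le n}q^{j_0}
  \le\lambda\sum_{m=0}^n\binom nmb_{n-m}.\qedhere
  \]
\end{proof}

In particular, $\wh U$ and $\wh V$ are holomorphic for $x\in\CC$ and
$|q|<1$. From now on $(F,E,G,\kappa)$ stands for either
$(U,E_1,G_1,\kappa_1)$ or $(V,E_2,G_2,\kappa_2)$. Fix $0<\tau<1$ and let
$|q|\le\tau$. The letters $K$ and $\varepsilon$ denote positive constants
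that depend only on $\tau$ and may change from one use to the next.

\begin{lemma}\label{ode}
  We have $|\wh G(x)|\le\exp(Ke^{\tau|x|})$. The entire function
  $f=\wh F-\wh G$ satisfies $f(0)=0$ and
  \begin{equation}\label{volterra}
    f'=(\lambda e^x+\kappa)f+m*f+h,
  \end{equation}
  where $m$ and $h$ are entire, $|h(x)|\le\exp(Ke^{\tau|x|})$, and
  $|m(x)|\le Le^{L|x|}$ for a constant $L$ depending only on $\tau$.
\end{lemma}

\begin{proof}
  Put $\|S\|_s=\sum_n|S_n|s^n/n!$, and call $S$ \emph{small} if
  $\|S\|_s\le\exp(Ke^{\tau s})$ for all $s\ge0$ and $|q|\le\tau$. By
  Cauchy's estimate, a function that is holomorphic and bounded for
  $|x|\le\varepsilon$, uniformly in $q$, is small. Moreover,
  $\|ST\|_s\le\|S\|_s\|T\|_s$ and $\|S(y)\|_s\le(1+s)e^s\|S\|_s$. Thus
  smallness is preserved by sums, by products, and by the substitution
  $x\mapsto y$.

  Choose $\varepsilon$ with $\tau(1+2\varepsilon)<1$. For
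  $|z|\le\varepsilon$, each factor of the polynomial $P_k(z)/P_{n+1}(z)$,
  $k>n$, has modulus at most $1+2\varepsilon$, and so does $1-z$. Hence
  $|g_n(z)|,|h_n(z)|\le K\tau^n$, and therefore
  $g_n(x),h_n(x)\ll K\tau^n/(1-x/\varepsilon)$. It follows that
  $\sum_nd_nx^ng_n(x)$, respectively $\sum_nb_nx^nh_n(x)$, is
  $$\ll\frac{K}{1-x/\varepsilon}\,F(\tau x)\Big|_{q=\tau},$$
  and this series is small by Lemma~\ref{apriori}. So $G$ is small.

  The same bounds on the factors show that $E$ is holomorphic in $(x,q)$
  near $\{0\}\times\{|q|\le\tau\}$. In particular, the coefficients of
  $x^n$ in the functional equations are holomorphic in $q$, so these
  equations hold in $\CC[[x]]$ for each of our $q$. We have
  $E(0)=\lambda$ and
  \begin{align*}
    E_1'(0)&=-\sum_{k>j\ge0}q^k(1-q^j)-\lambda^2q
      =-\lambda\Bigl(\frac{q^2}{1-q^2}+\frac q{1-q}\Bigr)=\lambda\kappa_1,\\
    E_2'(0)&=-\sum_{k\ge0}q^k(k+\lambda q^{k+1})
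      =-\lambda\Bigl(\frac q{1-q}+\frac q{1-q^2}\Bigr)=\lambda\kappa_2.
  \end{align*}
  Consequently $\lambda/E(x)=1-\kappa x-x^2M(x)$, where $M$ is
  holomorphic and bounded in a disc about $0$, uniformly in $q$. Thus
  $m=\wh M$ obeys the stated bound. The series $Z=F-G=yE(x)F(y)$ has no
  constant term and satisfies
  $$Z-\kappa xZ-x^2MZ=\lambda yF(y).$$
  By \eqref{borel} we get $f'-\kappa f-m*f=\lambda e^x(f+\wh G)$. This is
  \eqref{volterra} with $h=\lambda e^x\wh G$.
\end{proof}

\begin{proposition}\label{egf}
  Let $\delta=\frac12(\frac\pi2-\arcsin\tau)$. The following hold
  uniformly for $|q|\le\tau$.
  \begin{enumerate}
  \item[(a)] For all $R\ge0$ and all real $\varphi$,
    $$|\wh F(Re^{i\varphi})|\le
    \exp\Bigl(|\lambda|\int_0^Re^{s\cos\varphi}\,ds+Ke^{\tau R}\Bigr).$$
  \item[(b)] In the half-strip $\re x\ge0$, $|\im x|\le\delta$,
    $$\wh F(x)=\exp(\lambda e^x+\kappa x)\bigl(c(q)+O(e^{-\re x})\bigr).$$
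  \end{enumerate}
  The function $c$ does not depend on $\tau$. It is holomorphic for
  $|q|<1$ and positive on $[0,1)$, and $c(0)=1/e$.
\end{proposition}

\begin{proof}
  (a) The function
  $\psi(s)=|f(se^{i\varphi})|+\int_0^se^{L(s-t)}|f(te^{i\varphi})|\,dt$
  is locally Lipschitz and vanishes at $0$. By \eqref{volterra}, almost
  everywhere
  $$\psi'(s)\le\bigl(|\lambda|e^{s\cos\varphi}+|\kappa|+2L+1\bigr)\psi(s)
  +\exp(Ke^{\tau s}).$$
  Gronwall's inequality gives the bound for $f$, and hence for
  $\wh F=f+\wh G$.

  (b) Let $x$ be in the half-strip and put $\xi=\re x$. Since
  $|\lambda|\ge\frac12$ and $|\arg\lambda|\le\arcsin\tau$, we have
  $\re(\lambda e^x)\ge\varepsilon e^\xi$. Put
  $\Phi(x)=\lambda e^x+\kappa x$ and $H=fe^{-\Phi}$. Then
  $$H'=e^{-\Phi}(m*f+h),$$
  and both $e^{-\Phi}h$ and $e^{-\Phi}\wh G$ are $O(e^{-\xi})$.

  We evaluate $(m*f)(x)$ along the path that goes vertically from $0$ to
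  $i\im x$ and then horizontally to $x$. By (a), $f$ is bounded on the
  vertical part, which therefore contributes
  $O(\exp(K\xi-\varepsilon e^\xi))=O(e^{-\xi})$ to $H'(x)$. The
  horizontal part contributes
  $\int_0^\xi m(t)e^{\Phi(x-t)-\Phi(x)}H(x-t)\,dt$. Here
  $\re(\Phi(x-t)-\Phi(x))\le Kt-\varepsilon e^\xi(1-e^{-t})$. Splitting
  at $t=1$ and using $1-e^{-t}\ge\frac12\min(t,1)$, we find that
  \begin{equation}\label{kernel}
    \int_0^\xi\exp\bigl(Kt-\varepsilon e^\xi(1-e^{-t})\bigr)\,dt=O(e^{-\xi}).
  \end{equation}
  Altogether,
  $$|H'(x)|\le Ke^{-\xi}\Bigl(1+\max_{0\le t\le\xi}|H(x-t)|\Bigr).$$
  As $e^{-\xi}$ is integrable, Gronwall's inequality on horizontal lines
  shows that $H$ is uniformly bounded. Hence $H'=O(e^{-\xi})$ throughout
  the half-strip, and (b) holds with
  \begin{equation}\label{cdef}
    c(q)=\lim_{x\to+\infty}\wh F(x)\exp(-\lambda e^x-\kappa x).
  \end{equation}
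  The limit is uniform for $|q|\le\tau$, and $\tau$ is arbitrary, so $c$
  is holomorphic in the unit disc. For $q=0$ we have $\wh F=\exp(e^x-1)$,
  so $c(0)=1/e$.

  It remains to prove positivity. Let $0\le q\le\tau$ and let $x$ be real
  and large. From $\wh F(x)\ge\exp(e^x-1)$ we get $f(x)\ge\exp(e^x-2)$
  and $h/f=O(e^{-x})$. Put $p(x)=f(x)e^{-(L+1)x}$, and call $x$ a
  \emph{record} if $p(x)=\max_{[0,x]}|p|$. The set of records is closed,
  and it is unbounded because $p(x)\to\infty$. At a record,
  $$|(m*f)(x)|\le Lf(x)\int_0^xe^{-t}\,dt\le Lf(x).$$
  So at every large record \eqref{volterra} gives $f'/f\ge e^x/2$, and in
  particular $p'>0$. Thus each large record is the left end of an
  interval of records. It follows that all $x$ beyond some $x_0$ are
  records, and hence that
  $$0<\frac{f(x-t)}{f(x)}\le\exp\bigl(-\tfrac12e^x(1-e^{-t})\bigr)
  \qquad(0\le t\le x-x_0).$$
  The range $x-x_0\le t\le x$ contributes only $O(e^{Lx})$ to
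  $\int_0^xm(t)f(x-t)\,dt$. By \eqref{kernel} we conclude that
  $(m*f)/f=O(e^{-x})$. Therefore $(\log H)'=O(e^{-x})$, so $\log H$ has a
  finite limit and $c(q)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $c_\nu=c$ be given by \eqref{cdef}, and put $\mu=r/N=rR/n$. For
  $n\ge3$ we have $R\le\log n$, so $\mu\le C$ and $R\sim\log n$. We take
  $\tau=C/(1+C)$. Then $\rho=\mu/(1+\mu)\le\tau$ and
  $$\frac{e^R}{1-\rho}=N.$$
  By passing to subsequences, it suffices to prove the formula along
  sequences of pairs $(n,r)$ for which $\mu$ has a limit $\mu_*$ and $r$
  is either constant or tends to infinity.

  With $x=Re^{i\varphi}$ and $q=\rho e^{i\theta}$, Cauchy's formula reads
  \begin{equation}\label{cauchy}
    \frac{s_\sigma^r(n)R^n\rho^r}{n!}=\frac1{4\pi^2}
    \int_{-\pi}^\pi\int_{-\pi}^\pi\wh F(x)\,e^{-in\varphi-ir\theta}
    \,d\varphi\,d\theta.
  \end{equation}
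  With the convention $0^0=1$, this includes the case $r=\rho=0$.

  Let $\varphi_0=\arcsin(\delta/R)$ and $\eta=\delta^2/(2R^2)$. If
  $|\varphi|>\varphi_0$, then $\cos\varphi\le1-\eta$. Since
  $|\lambda|\le Ne^{-R}$, Proposition~\ref{egf}(a) gives, for large $n$,
  $$\log|\wh F(x)|\le\frac{Ne^{-R\eta}}{1-\eta}+KN^\tau
  \le N-\frac{\varepsilon N}{R}.$$
  So this range contributes $O(e^Nn^{-j})$ to \eqref{cauchy} for every
  $j$. That is negligible, because the main term found below is at least
  $e^Nn^{-K}$.

  Now let $|\varphi|\le\varphi_0$, and put $X=R(e^{i\varphi}-1)$ and
  $Y=\mu(e^{i\theta}-1)$. Then $1-Y=(1-q)/(1-\rho)$ and
  $\lambda e^x=Ne^X/(1-Y)$. By Proposition~\ref{egf}(b), the integrand in
  \eqref{cauchy} is $e^{N+\kappa(\rho)R}$ times
  \begin{equation}\label{integrand}
    e^{\Psi}\,e^{\kappa(q)x-\kappa(\rho)R}\bigl(c(q)+o(1)\bigr),\qquad
    \Psi=N\Bigl(\frac{e^X}{1-Y}-1\Bigr)-in\varphi-ir\theta,
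  \end{equation}
  where the $o(1)$ is uniform. Let $I$ be $1/(4\pi^2)$ times the integral
  of \eqref{integrand} over $|\varphi|\le\varphi_0$, $|\theta|\le\pi$. We
  evaluate $I$ by dominated convergence, in terms of
  $\xi=R\sqrt N\varphi$ and $\zeta=\sqrt r\,\theta$.

  We have $|1-Y|^2=1+2\mu(1+\mu)(1-\cos\theta)$ and
  $|\arg(1-Y)|\le\min(\arcsin\tau,\mu|\theta|)$. Hence
  $\omega=R\sin\varphi-\arg(1-Y)$ satisfies $|\omega|\le\pi/2$ and
  $R^2\varphi^2\le K(\omega^2+\mu\theta^2)$. As $|e^X|\le1$,
  $$
  \re\frac{e^X}{1-Y}\le\frac{\cos\omega}{|1-Y|}
  \le1-\varepsilon(\omega^2+\mu\theta^2),
  $$
  and so $\re\Psi\le-\varepsilon(\xi^2+\zeta^2)$. Further,
  $|q-\rho|\le\mu|\theta|\le K|\zeta|/\sqrt N$, whence
  $$|\kappa(q)x-\kappa(\rho)R|+|c(q)-c(\rho)|
  \le\frac{KR}{\sqrt N}\,(|\xi|+|\zeta|).$$
  Since $R/\sqrt N\to0$, the function \eqref{integrand} is bounded by
  $Ke^{-\varepsilon(\xi^2+\zeta^2)}$, and for bounded $\xi$ and $\zeta$
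  it equals $e^\Psi(c(\rho)+o(1))$. For bounded $\xi$ and $\zeta$ we also
  have $X,Y=O(N^{-1/2})$, $NX=in\varphi+O(1/R)$ and
  $\sqrt NX=i\xi+o(1)$. As $NY=r(e^{i\theta}-1)$, expansion to second
  order gives
  $$\Psi=-\tfrac12\xi^2+r(e^{i\theta}-1-i\theta)+N(XY+Y^2)+o(1).$$
  Note that $c(\rho)$ tends to a positive limit.

  If $r$ is constant, then $\sqrt NY\to0$. Integrating in $\xi$ and
  $\theta$, we get
  $$
  I\sim\frac{c(\rho)}{R\sqrt{2\pi N}}\cdot\frac1{2\pi}\int_{-\pi}^\pi
  e^{r(e^{i\theta}-1-i\theta)}\,d\theta
  =\frac{c(\rho)}{R\sqrt{2\pi N}}\cdot\frac{r^re^{-r}}{r!}.
  $$
  If $r\to\infty$, then $\sqrt NY\to i\sqrt{\mu_*}\,\zeta$ and
  $\Psi\to-\frac12(\xi+\sqrt{\mu_*}\,\zeta)^2-\frac12(1+\mu_*)\zeta^2$.
  Integrating in $\xi$ and $\zeta$, we get
  $$I\sim\frac{c(\rho)}{2\pi R\sqrt{Nr(1+\mu)}}.$$
  By Stirling's formula, in both cases
  $$I\sim\frac{c(\rho)}{R\sqrt{2\pi(N+r)}}\cdot\frac{r^re^{-r}}{r!}.$$
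  The theorem follows from \eqref{cauchy}, since
  $r^r\rho^{-r}=(N+r)^r$.
\end{proof}

\begin{corollary}\label{fixed}
  For every fixed $r\ge0$,
  $$u_r(n)\sim v_r(n)\sim\frac{1}{r!}\Bigl(\frac n{\log n}\Bigr)^rB_n.$$
\end{corollary}

\begin{proof}
  Let $R_0$ and $N_0$ be the values of $R$ and $N$ for $r=0$. From
  $R_0-R+\log(R_0/R)=\log(1+rR/n)$ we get $R_0-R=(r+o(1))R/n$. Thus
  $(R_0/R)^n\to e^r$ and $N-N_0\to0$. Also $\rho R\to0$. Dividing the
  formula of Theorem~\ref{main} by its case $r=0$ leaves
  $(1+o(1))N^r/r!$, and $N\sim n/\log n$.
\end{proof}

The uniformity in Theorem~\ref{main} lets us locate the point at which the
two classes separate.

\begin{corollary}\label{threshold}
  If $r=O(n/\log n)$ and $r(\log n)^2/n\to t\in[0,\infty]$, then
  $$\frac{u_r(n)}{v_r(n)}\to e^t.$$
  If $r\sim\mu n/\log n$ for a constant $\mu>0$, then
  $u_r(n)/v_r(n)=n^{\mu/(1+2\mu)+o(1)}$.
\end{corollary}

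\begin{proof}
  Since $\kappa_1(q)-\kappa_2(q)=q/(1+q)$, Theorem~\ref{main} gives
  $$\frac{u_r(n)}{v_r(n)}\sim\frac{c_1(\rho)}{c_2(\rho)}
  \exp\Bigl(\frac{rR}{N+2r}\Bigr).$$
  The first factor stays between two positive constants and tends to $1$
  if $r/N\to0$. Both claims now follow from $R\sim\log n$ and
  $N\sim n/\log n$.
\end{proof}

\begin{corollary}\label{trans}
  For every $r\ge0$, the series $U_r(x)$ and $V_r(x)$ are differentially
  transcendental. In particular, neither $u_r(n)$ nor $v_r(n)$ is
  $P$-recursive in $n$.
\end{corollary}

\begin{proof}
  Let $F_s=[q^s]F$, and let $W$ be the $\CC(x)$-span of
  $1,F_0,\ldots,F_r$. The coefficients of $E$ and $G$ with respect to $q$
  are rational in $x$, and $[q^0]E=1$. By Theorem~\ref{thmU} or
  \ref{thmV} and induction on $s$, we have $F_s(y)\in W$ for $s\le r$.
  Hence $W$ is closed under the substitution $x\mapsto y$, which in the
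  variable $t=1/x$ is the shift $t\mapsto t-1$. As $W$ has finite
  dimension, the shifts of $F_r$ are linearly dependent over $\CC(t)$,
  and Theorem~\ref{ADH} applies. By Corollary~\ref{fixed}, $F_r$ has
  radius of convergence $0$, so it is not rational.
\end{proof}

We end with two questions that are left open. The functions $c_1$ and
$c_2$ are known to us only through the limit \eqref{cdef}. Do they have
closed forms? And how do $u_r(n)$ and $v_r(n)$ behave between the range
$r=O(n/\log n)$ of Theorem~\ref{main} and the Gaussian range of
\cite{Ho18}? For our method to answer this, one would need a version of
Proposition~\ref{egf} that is uniform as $q\to1$.

\end{document}
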